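\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{Shi}{Theorem}
\newtheorem*{M}{Main Theorem}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\RS}{\widehat{\mathbb C}}
\newcommand{\RZ}{\mathbb R/\mathbb Z}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[Bounded type Siegel disks: a short proof]
{A short proof that bounded type Siegel disks of rational maps are
quasi-disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of G.~Zhang's theorem that a fixed Siegel disk of a
rational map with bounded type rotation number is bounded by a quasi-circle
through a critical point, with dilatation depending only on the degree and
the rotation number. The distortion estimates of the original proof are
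replaced by one elementary inequality for moduli of annuli, and captured
critical orbits are removed by an explicit holomorphic motion.
\end{abstract}

\maketitle

\section{Introduction}

A fixed Siegel disk of a rational map is a Fatou component on which the map
is conformally conjugate to an irrational rotation
$R_\theta(z)=e^{2\pi i\theta}z$ of the unit disk $\Delta$. The
Douady--Sullivan conjecture \cite{D1} predicts that it is a Jordan domain.
This paper concerns rotation numbers of \emph{bounded type}, those whose
partial quotients are bounded. Equivalently,
\begin{equation}\label{gamma}
\gamma=\gamma(\theta)=\inf_{n\ge1}\,
n\operatorname{dist}(n\theta,\mathbb Z)>0.
\end{equation}

The first result for these numbers came from the surgery of Douady and Ghys
\cite{D2} and the work of \'Swi\k{a}tek \cite{Sw1} and Herman \cite{H2} on
circle maps: the Siegel disk of a quadratic polynomial is bounded by a
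quasi-circle through the critical point. Zakeri \cite{Z1} treated cubic
polynomials. The next step is unpublished; its method is presented in
\cite{Z2,Zh}.

\begin{Shi}[Shishikura]
For a polynomial of any degree, the boundary of a bounded type Siegel disk is
a quasi-circle containing a critical point.
\end{Shi}

Zhang \cite{Zh} extended this to rational maps, with a uniform constant. His
paper remains the reference for the result (see \cite{BCR,YZZ}), and our
purpose is to give a much shorter proof. A \emph{$K$-quasi-circle} is the
image of the unit circle $\T$ under a $K$-quasiconformal homeomorphism of
the sphere $\RS$.

\begin{M}[Zhang]
For every $d\ge2$ and every $\theta$ of bounded type there is a constant
$K(d,\theta)$ with the following property. If $D$ is a fixed Siegel disk, with
rotation number $\theta$, of a rational map $f$ of degree $d$, then
$\partial D$ is a $K(d,\theta)$-quasi-circle and contains a critical point
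of $f$.
\end{M}

Like Zhang, we follow Shishikura's strategy. One reflects the dynamics across
an invariant curve in $D$ to obtain a Blaschke product, bounds the distortion
of its linearization on the circle, and transfers the bound back to the curve.
There are two obstacles, which take up most of \cite{Zh}. Our proof has one new
ingredient for each.

The first obstacle is that the Blaschke products do not form a compact
family. In \cite{Zh} it is overcome by estimating closed geodesics in punctured
annuli with the relative Schwarz lemma, normalizing by the conformal
barycenter, and analyzing closest returns. We use none of these. For a map of
degree $m$, we observe that pulling back a pair of arcs $J\Subset I$
multiplies the modulus of the associated annulus by at least
\[
\max\{1/m,\ 1-\omega\},
\]
where $\omega$ is the largest harmonic measure of $I$ seen from a critical
value (Lemma~\ref{key}). Each of the two bounds takes a few lines. Together
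they give a loss that is summable over arcs of bounded overlap, and a
quasisymmetric bound follows quickly.

The second obstacle is that a critical orbit may fall inside the invariant
curve. In \cite{Zh} this leads to an extremal problem over all rational maps,
a study of degenerating sequences, an induction on the degree, and a
deformation built for the extremal map. We instead deform the given map by the
motion $z\mapsto(z+t)/(1+t\bar z)$ of the disk. It sends every point toward
the boundary as $|t|\to1$, so the maximum principle applies directly
(Lemma~\ref{general}).

Several ideas in these arguments are borrowed. Summing harmonic measures seen
from the critical values, and applying the maximum principle to cross ratios
in a holomorphic family, both come from \cite{Zh}. Pulling back from a
shortest arc is the method of \'Swi\k{a}tek and Herman. The sectors in
\S\ref{keyproof} are Sullivan's hyperbolic neighborhoods of an interval
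\cite[Chapter VI]{MS}. For other uses of conformal moduli on rotation
curves, see \cite{Sw2,DL,L}. Apart from classical facts of function theory and
Dirichlet's approximation theorem, we quote only the Ghys--Herman theorem. As
in \cite{Zh}, it supplies the critical point once the boundary is known to be
a quasi-circle.

In \S2 we state the bound for circle maps, Theorem B, and list the quoted
results. In \S3 we deduce the Main Theorem from it, first when no critical
orbit is captured and then in general. In \S4 we prove Theorem B.

\section{Herman's uniform bound and its extension}

Write $|I|$ for the length of an arc $I\subset\T$. An orientation preserving
homeomorphism $h$ of $\T$ is \emph{$\rho$-quasisymmetric} if
$|h(P)|\le\rho\,|h(Q)|$ whenever $P$ and $Q$ are adjacent arcs of equal length.
From now on $\theta$ is of bounded type. All constants depend on $\theta$ only
through a lower bound for $\gamma$.

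For polynomials, Shishikura's argument rests on the following theorem
\cite{H2}. We recall it for comparison and do not use it.

\begin{ThA}[Herman]
Suppose that
$B(z)=\lambda z^d\prod_{i=1}^{d-1}(1-\bar a_iz)/(z-a_i)$, with $|\lambda|=1$
and $|a_i|<1$, restricts to a homeomorphism of $\T$ with rotation number
$\theta$. Then $B|\T$ is $\rho(d,\theta)$-quasisymmetrically conjugate to
$R_\theta$.
\end{ThA}

For rational maps we need the following version, which corresponds to
Theorem B of \cite{Zh} and its corollary. We may assume that the conjugacy
exists, because the surgery provides it.

\begin{ThB}
For every $m\ge2$ there is a constant $K_0(m,\theta)$ with the following
property. Let $B$ be a rational map of degree at most $m$, and let $h$ be an
orientation preserving homeomorphism of $\T$ with
$B\circ h=h\circ R_\theta$. Then $h$ extends to a
$K_0(m,\theta)$-quasiconformal homeomorphism of the disk.
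\end{ThB}

Besides the basic properties of quasiconformal maps and extremal length
\cite{A1,LV}, including the removability of analytic curves, we use the
following results.

\begin{enumerate}
\item[(F1)] (Ahlfors--Bers \cite{AB}) Every Beltrami coefficient $\mu$ with
$\|\mu\|_\infty<1$ belongs to a unique quasiconformal homeomorphism of $\RS$
fixing $0,1,\infty$. This homeomorphism conjugates any quasiregular map that
preserves $\mu$ to a rational map. If $\mu_t(z)$ is holomorphic in
$t\in\Delta$ and $\|\mu_t\|_\infty\le|t|$, then the corresponding
homeomorphisms $w_t(z)$ are holomorphic in $t$ for each $z$.

\item[(F2)] (\cite[II.5, IV.5]{LV}) A sequence of $K$-quasiconformal
homeomorphisms of $\RS$ that converges at three points to distinct limits has
a subsequence converging uniformly to a $K$-quasiconformal homeomorphism. If
the Beltrami coefficients converge almost everywhere, their limit is the
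coefficient of the limit map.

\item[(F3)] (Beurling--Ahlfors \cite{BA}) A $\rho$-quasisymmetric
homeomorphism of $\T$ extends to a $K(\rho)$-quasiconformal homeomorphism of
the disk.

\item[(F4)] (Ahlfors \cite{A2}) Put
\[
\chi(z_1,z_2,z_3,z_4)=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}.
\]
On a $K$-quasi-circle, $|\chi|\le C(K)$ for all quadruples in cyclic order.
Conversely, a Jordan curve on which $|\chi|\le C$ for all such quadruples is
a $K(C)$-quasi-circle.

\item[(F5)] (Ghys \cite{G}, Herman \cite{H1}) Let $D$ be a fixed Siegel disk
of a rational map $f$ of degree at least two. If the rotation number is
Diophantine, in particular if it is of bounded type, and $f$ is injective on
$\partial D$, then $\partial D$ contains a critical point.
\end{enumerate}

\section{Proof of the Main Theorem from Theorem B}

Throughout this section, $f$ is a rational map of degree $d$ and
$\phi:\Delta\to\RS$ is a univalent map with
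\begin{equation}\label{lin}
f\circ\phi=\phi\circ R_\theta .
\end{equation}
We do not require $D=\phi(\Delta)$ to be the whole Siegel disk. For $0<r<1$ put
\[
\phi_r(z)=\phi(rz),\qquad D_r=\phi_r(\Delta),\qquad\Gamma_r=\partial D_r.
\]
Each $\Gamma_r$ is an analytic Jordan curve, which $f$ maps homeomorphically
onto itself. There is no critical point in $D$.

\begin{lemma}\label{limit}
If every $\Gamma_r$ is a $K$-quasi-circle, then $\partial D$ is a
$K^2$-quasi-circle on which $f$ is injective.
\end{lemma}

\begin{proof}
Let $\iota(z)=1/\bar z$, and write $\Gamma_r=w(\T)$ with $w$
$K$-quasiconformal. Extend $\phi_r$ outside $\overline\Delta$ by
$w\circ\iota\circ w^{-1}\circ\phi_r\circ\iota$. This gives a
$K^2$-quasiconformal homeomorphism of $\RS$. By (F2), a sequence of these maps
with $r\to1$ converges to a $K^2$-quasiconformal homeomorphism $\Phi$, and
$\Phi=\phi$ on $\Delta$. Hence $\partial D=\Phi(\T)$, and
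$f\circ\Phi=\Phi\circ R_\theta$ on $\T$ by continuity.
\end{proof}

The next lemma is Shishikura's construction of a Blaschke model, a form of the
surgery in \cite{Sh}. Fix $r$, and let $\Sigma$ be the set of points whose
orbit under $f$ never meets $\overline{D_r}$.

\begin{lemma}\label{model}
There are a quasiconformal homeomorphism $\Psi$ of $\RS$ and a rational map
$B$ of degree at most $2d$ such that
\begin{enumerate}
\item $\Psi(D_r)=\Delta$;
\item $B\circ\Psi=\Psi\circ f$ on $\RS\setminus D_r$;
\item the Beltrami coefficient of $\Psi$ vanishes almost everywhere on
$\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $s\in(r,1)$ and consider the closed annuli
\[
A^+=\overline{D_s}\setminus D_r,\qquad
A^-=\overline{D_r}\setminus D_{r/2},\qquad A=A^+\cup A^-.
\]
Let $\sigma$ map $\RS\setminus D_s$ anticonformally onto $\overline{D_{r/2}}$.
Extend it by an orientation reversing diffeomorphism $A^+\to A^-$ that is the
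identity on $\Gamma_r$, and then extend it to $D_r$ by its inverse. Thus
$\sigma$ is an orientation reversing quasiconformal involution of $\RS$. It
has fixed set $\Gamma_r$, preserves $A$, and is anticonformal off $A$. Define
\[
G=f\ \text{ on }\RS\setminus D_r,\qquad
G=\sigma\circ f\circ\sigma\ \text{ on }\overline{D_r}.
\]
The map $G$ is quasiregular of degree at most $2d$. It commutes with $\sigma$
and maps each of $A^\pm$ homeomorphically onto itself. If $G(z)\notin A$, then
$G$ is holomorphic near $z$. Indeed $z\notin A$, and if $z\in D_r$ then
$\sigma$ is anticonformal both near $z$ and near $f(\sigma(z))=\sigma(G(z))$.

Let $\mu$ be the standard conformal structure on $A^+$ and its image under
$\sigma$ on $A^-$. It is invariant under $G|A$ and $\sigma|A$. At a point whose
$G$-orbit first meets $A$ at time $n\ge1$, define $\mu$ by pulling back under
$G^n$. Only the last of these $n$ steps can fail to be holomorphic, so $\mu$
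has bounded dilatation. At all remaining points let $\mu$ be standard. Then
$\mu$ is invariant under $G$ and $\sigma$.

Let $\Psi$ straighten $\mu$, as in (F1). The map $B=\Psi\circ G\circ\Psi^{-1}$
is rational and satisfies (2). The map $\Psi\circ\sigma\circ\Psi^{-1}$ is an
anticonformal involution with fixed set $\Psi(\Gamma_r)$, so this curve is a
round circle. After composing $\Psi$ with a M\"obius map we have (1). Finally,
the $f$-orbit of a point of $\Sigma$ is also its $G$-orbit. The map $G$ is
holomorphic along this orbit, which can meet $A$ only in $A^+$. So $\mu$ is
standard on $\Sigma$, which is (3).
\end{proof}

There is no uniform control on the dilatation of $\Psi$. Theorem B allows us
to correct $\Psi$ on $D_r$, and the dynamics spreads the correction to all
preimages of $D_r$. Put $K_0=K_0(2d,\theta)$.

\begin{lemma}\label{special}
If no critical orbit of $f$ meets $\overline{D_r}$, then $\Gamma_r$ is a
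$K_0$-quasi-circle.
\end{lemma}

\begin{proof}
The circle homeomorphism $h=\Psi\circ\phi_r|\T$ preserves orientation and
satisfies $B\circ h=h\circ R_\theta$. By Theorem B it has a
$K_0$-quasiconformal extension $H$ to the disk. Then
\[
\xi=\Psi^{-1}\circ H\circ\phi_r^{-1}
\]
is a quasiconformal homeomorphism of $\overline{D_r}$ that is the identity on
$\Gamma_r$.

No iterate of $f$ has a critical value in $\overline{D_r}$. So each component
$V$ of $f^{-n}(D_r)$ is a Jordan domain with analytic boundary, and $f^n$ maps
$\overline V$ bijectively onto $\overline{D_r}$. Since $D_r$ and $\Gamma_r$ are
invariant, $V$ is also a component of $f^{-n-1}(D_r)$. The components for all
$n\ge0$ therefore form a sequence of disjoint domains $V_0=D_r,V_1,V_2,\dots$.
Let $n_j$ be the first time at which $V_j$ lands on $D_r$, and define
$\xi_j:\overline{V_j}\to\overline{V_j}$ by
$f^{n_j}\circ\xi_j=\xi\circ f^{n_j}$. This map is the identity on
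$\partial V_j$. By Lemma~\ref{model}(2), on $V_j$ we have
\[
B^{n_j}\circ\Psi\circ\xi_j=\Psi\circ f^{n_j}\circ\xi_j
=H\circ\phi_r^{-1}\circ f^{n_j}.
\]
Hence $\Psi\circ\xi_j$ is $K_0$-quasiconformal on $V_j$.

Let $\Psi_k$ equal $\Psi\circ\xi_j$ on $V_j$ for $j\le k$, and equal $\Psi$
elsewhere. Analytic curves are removable, so the $\Psi_k$ are quasiconformal
homeomorphisms of $\RS$ with a common bound on their dilatation. They all agree
with $\Psi$ on $\Gamma_r$. On each $V_j$ their Beltrami coefficients are
eventually that of $\Psi\circ\xi_j$. The complement of $\bigcup_jV_j$ consists
of $\Sigma$ and countably many analytic curves, so there the coefficients
vanish almost everywhere by Lemma~\ref{model}(3). By (F2), a subsequence
converges to a $K_0$-quasiconformal homeomorphism that maps $\Gamma_r$ onto
$\T$.
\end{proof}

To remove the hypothesis on critical orbits we use the maps
\[
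M_t(z)=\frac{z+t}{1+t\bar z},\qquad z\in\overline\Delta,\quad t\in\Delta .
\]
Note that $M_t(z)=z$ when $|z|=1$. Direct computation gives
\begin{equation}\label{motion}
|1+t\bar z|^2-|z+t|^2=(1-|z|^2)(1-|t|^2),\qquad
\frac{\partial_{\bar z}M_t}{\partial_zM_t}=-t\,M_t(z).
\end{equation}
The first identity shows that $M_t(\Delta)\subset\Delta$, and that
$|M_t(z)|\to1$ as $|t|\to1$ for each fixed $z$. For $|w|\le1$, the equation
$M_t(z)=w$ reads $z-tw\bar z=w-t$. It has exactly one solution, which lies in
$\overline\Delta$ by the same identity. So $M_t$ is a quasiconformal
homeomorphism of $\overline\Delta$. Its Beltrami coefficient is holomorphic
in $t$ and bounded by $|t|$.

\begin{lemma}\label{general}
There is a constant $K_1(d,\theta)$ such that $\Gamma_r$ is a
$K_1(d,\theta)$-quasi-circle for all $f$ and $\phi$ satisfying \eqref{lin} and
all $0<r<1$.
\end{lemma}

\begin{proof}
Choose $s\in(r,1)$. Let $\zeta_t$ equal $\phi_s\circ M_t\circ\phi_s^{-1}$ on
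$\overline{D_s}$ and the identity elsewhere. Define
\[
g_t=f\ \text{ on }D,\qquad
g_t=\zeta_t\circ f\ \text{ on }\RS\setminus\overline{D_s}.
\]
The two formulas agree on the invariant annulus $D\setminus\overline{D_s}$.
So $g_t$ is quasiregular of degree $d$, with the same branch points as $f$.
It differs from $f$ only on $U=f^{-1}(D_s)\setminus D_s$, which it maps into
the invariant disk $D_s$.

The sets $f^{-n}(U)$, $n\ge0$, are disjoint from each other and from $D$. Let
$\mu_t$ be the Beltrami coefficient of $g_t^{n+1}=\zeta_t\circ f^{n+1}$ on
$f^{-n}(U)$, and let it be zero off these sets. Then $\mu_t$ is
$g_t$-invariant and vanishes on $D$. By \eqref{motion}, it is holomorphic in
$t$ and bounded by $|t|$. Let $w_t$ be given by (F1), so that $w_0$ is the
identity. The map $f_t=w_t\circ g_t\circ w_t^{-1}$ is rational of degree $d$,
and the pair $f_t$, $w_t\circ\phi$ satisfies \eqref{lin}.

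Let $c$ be a critical point of $f$, and recall that $c\notin D$. If its
$f$-orbit never enters $D_s$, then this is also its $g_t$-orbit. Otherwise the
$f$-orbit first enters $D_s$ at a point $\phi_s(a)$. The $g_t$-orbit then first
enters at $\phi_s(M_t(a))$, and stays on the invariant curve through that
point. There are finitely many such $a$, so there is $\tau\in(0,1)$ with
$s|M_t(a)|>r$ for all of them whenever $|t|=\tau$. For these $t$, no critical
orbit of $f_t$ meets $w_t(\overline{D_r})$. By Lemma~\ref{special},
$w_t(\Gamma_r)$ is a $K_0$-quasi-circle.

Now take $z_1,\dots,z_4\in\Gamma_r$ in cyclic order. The function
\[
t\longmapsto\chi\bigl(w_t(z_1),w_t(z_2),w_t(z_3),w_t(z_4)\bigr)
\]
is holomorphic in $\Delta$, since the four points remain distinct. By (F4),
its modulus is at most $C(K_0)$ on the circle $|t|=\tau$. The maximum principle
gives $|\chi(z_1,z_2,z_3,z_4)|\le C(K_0)$, and the converse part of (F4)
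completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\phi$ linearize $f$ on the whole Siegel disk $D$. By
Lemmas~\ref{general} and~\ref{limit}, $\partial D$ is a
$K_1(d,\theta)^2$-quasi-circle on which $f$ is injective. By (F5) it contains a
critical point.
\end{proof}

\section{Proof of Theorem B}

\subsection{From cross ratios to moduli of annuli}
We write $J\Subset I$ when $I\subset\T$ is an open arc with distinct
endpoints and $J\subset I$ is a nondegenerate closed arc. Let $\md(I,J)$ be the
modulus of the annulus
\[
A(I,J)=\RS\setminus\bigl(J\cup(\T\setminus I)\bigr),
\]
that is, the extremal distance between $J$ and $\T\setminus I$. It does not
decrease when $I$ is enlarged or $J$ is shrunk.

\begin{lemma}\label{space}
Let $J\Subset I$ with $|I|\le4\pi/3$, and let $L_1,L_2$ be the components of
$I\setminus J$.
\begin{enumerate}
\item If $|J|\le\min\{|L_1|,|L_2|\}$, then $\md(I,J)\ge c_0$, where $c_0>0$ is
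an absolute constant.
\item If $\md(I,J)\ge c>0$, then $|J|\le C\min\{|L_1|,|L_2|\}$, where $C$
depends only on $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
A M\"obius map takes $A(I,J)$ to Teichm\"uller's annulus
$\mathbb C\setminus([-1,0]\cup[T,\infty))$, whose modulus increases from $0$ to
$\infty$ as $T$ does \cite[Chapter III]{A1}. The cross ratio $T$ is obtained
from
\[
T'=\frac{|L_1|\,|L_2|}{|I|\,|J|}
\]
by replacing the length of each arc with that of its chord. These two lengths
have ratio at most $5/2$, so $T'/7\le T\le7T'$. In case (1) we have
$T'\ge1/3$. For (2), note that $T'\le\min\{|L_1|,|L_2|\}/|J|$.
\end{proof}

The following inequality is the only distortion estimate we need.

\begin{lemma}\label{key}
Let $B$ be a rational map of degree at most $m$ that maps $\T$
homeomorphically onto itself. There is a measure $\eta$ on $\T$, of total mass
at most $2m$, such that for all $J\Subset I$,
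\[
\md(I',J')\ge e^{-m\eta(I)}\md(I,J),
\]
where $I'$ and $J'$ are the preimages of $I$ and $J$ under $B|\T$.
\end{lemma}

\subsection{Proof of Lemma~\ref{key}}\label{keyproof}
For $v\notin\T$, let $\omega_v$ be harmonic measure at $v$ in the component of
$\RS\setminus\T$ containing $v$. For $v\in\T$, let it be the unit mass at $v$.
Let $\eta$ be the sum of the $\omega_v$ over the critical values $v$ of $B$, of
which there are at most $2m-2$. Put
\[
\omega=\max_v\omega_v(I)\le\eta(I),
\]
with $\omega=0$ if there are no critical values.

We first show that
\begin{equation}\label{first}
\md(I',J')\ge\tfrac1m\,\md(I,J).
\end{equation}
Every path from $J'$ to $\T\setminus I'$ is mapped by $B$ to a path from $J$ to
$\T\setminus I$. Pulling back the extremal metric of $A(I,J)$ by $B$ therefore
does not decrease the distance between the two sets. It multiplies the area by
at most $m$. This proves \eqref{first}.

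Next we show that
\begin{equation}\label{second}
\md(I',J')\ge(1-\omega)\md(I,J).
\end{equation}
We may assume $\omega<1$. In the range of $B$, use a M\"obius coordinate in
which $\T$ is the extended real line and $I=(0,\infty)$. Then
$\omega_v(I)=1-|\arg v|/\pi$ for $v\ne0,\infty$, so the sector
\[
S=\{z\in\mathbb C\setminus\{0\}:\ |\arg z|<(1-\omega)\pi\}
\]
contains no critical value. The map $re^{ix}\mapsto re^{i(1-\omega)x}$,
$|x|<\pi$, is $(1-\omega)^{-1}$-quasiconformal and takes $A(I,J)$ onto
$S\setminus J$. So $S\setminus J$ has modulus at least $(1-\omega)\md(I,J)$.

Since $S$ is simply connected, $B$ maps the component $S'$ of $B^{-1}(S)$ that
contains $I'$ conformally onto $S$. As $S\cap\T=I$ and $B(\T)=\T$, we have
$S'\cap\T=I'$. Hence $S'\setminus J'$ is an essential subannulus of
$A(I',J')$, conformally equivalent to $S\setminus J$. This proves
\eqref{second}.

If $\omega\le1-1/m$, then $(1-\omega)(1+m\omega)\ge1$. Otherwise
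$1+m\omega\ge m$. In both cases
\[
\max\{1/m,\ 1-\omega\}\ge\frac1{1+m\omega}\ge e^{-m\eta(I)},
\]
and the lemma follows. \qed

\subsection{The quasisymmetric bound}
The arithmetic of $\theta$ enters only through the following standard fact.
Let $\gamma$ be as in \eqref{gamma}.

\begin{lemma}\label{arith}
Let $0<\varepsilon\le1/21$ and $N=\lceil(2+1/\gamma)/\varepsilon\rceil$. Of the
points $k\theta\in\RZ$, $0\le k<N$, every closed interval of length
$\varepsilon$ contains at least one, and every interval of length
$7\varepsilon$ contains at most $\kappa=1+7(3+1/\gamma)/\gamma$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem there is a reduced fraction $p/q$ with $1\le q\le N$ and
$|q\theta-p|\le1/N$. Then $q\ge\gamma N$ by \eqref{gamma}. For $0\le k<q$, the
point $k\theta$ is within $1/N$ of $kp/q$, and the points $kp/q$ run through
all multiples of $1/q$. The first claim follows because
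$2/N+1/q\le\varepsilon$. The second holds because the $N$ points are at least
$\gamma/N$ apart, by \eqref{gamma}, and $N\varepsilon\le3+1/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Identify the domain of $h$ with $\RZ$, so that $B(h(x))=h(x+\theta)$.
Composing $h$ with an automorphism of $\Delta$, and conjugating $B$ by it,
changes neither the hypothesis nor the conclusion. So we may assume that $h$
sends $0,\frac13,\frac23$ to the cube roots of unity. For an interval
$Y\subset\RZ$ put $\nu(Y)=|h(Y)|$. An open interval of length at most $1/3$
misses one of the three intervals $[j/3,(j+1)/3]$, so it has $\nu\le4\pi/3$.
Lemma~\ref{space} thus applies to its image. For a closed interval $Y$, let
$kY$ denote the concentric open interval that is $k$ times as long.

Fix $0<\varepsilon\le1/21$. Among the closed intervals of length
$2\varepsilon$, choose one, $X$, on which $\nu$ is smallest. Both components of
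$3X\setminus X$ have length $2\varepsilon$, so Lemma~\ref{space}(1) gives
\[
\md\bigl(h(3X),h(X)\bigr)\ge c_0 .
\]
Let $Y$ be any closed interval of length $\varepsilon$, and put
\[
I_k=h(7Y+k\theta),\qquad J_k=h(Y+k\theta).
\]
By Lemma~\ref{arith} there is $0\le n<N$ with $Y+n\theta\subset X$. Then
$3X\subset7Y+n\theta$, and so $\md(I_n,J_n)\ge c_0$. By the same lemma, no
point lies in more than $\kappa$ of the arcs $I_1,\dots,I_n$. Hence
$\sum_{k=1}^n\eta(I_k)\le2m\kappa$. Since $B(I_{k-1})=I_k$ and
$B(J_{k-1})=J_k$, applying Lemma~\ref{key} $n$ times gives
\[
\md(I_0,J_0)\ge c_0\,e^{-2m^2\kappa}.
\]
By Lemma~\ref{space}(2), there is $C=C(m,\theta)$, independent of $Y$ and
$\varepsilon$, such that
\begin{equation}\label{three}
\nu(Y)\le C\,\nu(Z)
\end{equation}
for each of the two intervals $Z$ of length $3\varepsilon$ adjacent to $Y$.

Finally, let $P$ and $Q$ be adjacent intervals of equal length, necessarily at
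most $1/2$. Cut $P$ into eleven equal intervals $Y_1,\dots,Y_{11}$, numbered
starting from $Q$. Their length $\varepsilon$ is at most $1/22$. Put $Q_0=Q$
and $Q_j=Q_{j-1}\cup Y_j$. Then $Q_{j-1}$ contains an interval of length
$3\varepsilon$ adjacent to $Y_j$, so \eqref{three} gives
$\nu(Q_j)\le(1+C)\,\nu(Q_{j-1})$. Therefore
\[
\nu(P)\le(1+C)^{11}\,\nu(Q).
\]
Thus $h$ is $(1+C)^{11}$-quasisymmetric, and (F3) provides the required
extension.
\end{proof}

\end{document}
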